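\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}

\newcommand{\jbk}[1]{\left\langle {#1} \right\rangle}
\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Gsc}{\sigma_\mathrm{c}}
\newcommand{\Gsm}{\sigma_\mathrm{m}}
\newcommand{\ex}{e^{-i\langle x,\xi\rangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short Fourier proof that neutral inclusions of high-conductivity type are ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An inclusion with a highly conducting interface is called neutral if it leaves the applied uniform field undisturbed. Eom, Fukushima, Ji, Kang, Li and Sakaguchi showed that an inclusion which is neutral to all uniform fields is an ellipse or an ellipsoid, assuming in three dimensions that its boundary has genus zero. We give a short elementary proof of their theorem, valid in every dimension and with no assumption on the genus. Neutrality makes a certain quadratic expression in a Fourier transform nonnegative, and integration against a Gaussian shows that this expression vanishes. The proof uses no curvature, no regularity theory and no topology of surfaces.
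\end{abstract}

\tableofcontents

\section{Introduction and statement of the result}\label{sec:intro}

The subject of this paper is the shape of an inclusion whose highly conducting interface hides it from every uniform field. Such an inclusion is an ellipsoid by a theorem of Eom, Fukushima, Ji, Kang, Li and Sakaguchi \cite{EFJKLS}. Our aim is to prove this theorem by elementary means.

Let $D\subset\Rbb^d$ ($d\ge2$) be a bounded domain with $C^2$ boundary and outward unit normal $\nu$. The conductivity $\sigma$ equals $\Gsc$ in $D$ and $\Gsm$ in $\Rbb^d\setminus\overline D$, where $\Gsc$ and $\Gsm$ are distinct constant symmetric positive-definite matrices. The potential $u$ solves
\begin{equation}\label{PDE}
\operatorname{div}(\sigma\nabla u)=0\quad\text{in }\Rbb^d\setminus\p D
\end{equation}
under the interface condition of high-conductivity (HC) type
\begin{equation}\label{HC}\tag{HC}
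u|_+=u|_-,\quad \jbk{\Gsc\nabla u|_-,\nu}-\jbk{\Gsm\nabla u|_+,\nu}=\operatorname{div}_S(\alpha\nabla_Su)\quad\text{on }\p D .
\end{equation}
Here $\alpha$ is a real function on $\p D$, the signs $+$ and $-$ mark the exterior and interior traces, and $\nabla_S$, $\operatorname{div}_S$ are the surface gradient and divergence. Following \cite{EFJKLS}, we call $(D,\sigma,\alpha)$ \emph{HC-type neutral to multiple uniform fields} if, for each $c\in\Rbb^d$, this problem has a solution with $u(x)=\jbk{c,x}$ outside $\overline D$. Put
\begin{equation}\label{defA}
Q:=\Gsm-\Gsc,\qquad A:=\frac{\tr Q}{d-1}\Id-Q,\qquad\text{so that}\quad Q=(\tr A)\Id-A .
\end{equation}

Neutral balls were found by Torquato and Rintoul \cite{TR}, and neutral ellipsoids by Benveniste and Miloh \cite{BM}. The converse is the following theorem. For $d=2$, and for $d=3$ with $\p D$ of genus zero, it is \cite[Theorem 1.1]{EFJKLS}.

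\begin{theo}\label{main}
Let $d\ge2$, and let $D\subset\Rbb^d$ be a bounded domain whose boundary is connected and of class $C^2$. Suppose that $\alpha\in C^1(\p D)$ is positive (resp.\ negative) and that $(D,\sigma,\alpha)$ is HC-type neutral to multiple uniform fields. Then $A$ is positive-definite (resp.\ negative-definite), and there are $b\in\Rbb^d$ and $c_0\in\Rbb$ such that $\p D$ is the ellipsoid
\begin{equation}\label{ellipsoid}
\p D=\left\{x\in\Rbb^d \;|\; \jbk{x,Ax}-2\jbk{b,x}=c_0\right\}.
\end{equation}
\end{theo}

The starting point and the goal of the proof are those of \cite{EFJKLS}. If $u=\jbk{c,x}$ outside $\overline D$, then $u=\jbk{c,x}$ in $D$ as well, by continuity across $\p D$ and uniqueness for the Dirichlet problem. So \eqref{HC} becomes
\begin{equation}\label{neutral}
\operatorname{div}_S\big(\alpha\nabla_S\jbk{c,x}\big)=-\jbk{Qc,\nu}\quad\text{on }\p D,\text{ for all }c\in\Rbb^d .
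\end{equation}
The goal is to deduce that
\begin{equation}\label{goal}
F:=Ax-\alpha\nu\quad\text{is constant on }\p D,
\end{equation}
from which \eqref{ellipsoid} follows easily.

In \cite{EFJKLS}, the passage from \eqref{neutral} to \eqref{goal} is a direct integration when $d=2$. When $d=3$, Schauder estimates are first used to show that $\p D$ and $\alpha$ are smooth. The differential of $F$ is then shown to be a symmetric trace-free Codazzi tensor, $\p D$ is identified with the sphere by the classification of surfaces, and the vanishing theorem for such tensors on the sphere \cite{LSW} is applied. We know of no other earlier proof.

We work instead with the Fourier transform $M(\xi)$ of the matrix-valued measure
\begin{equation}\label{measure}
A\chi_D\,dx-\alpha\,\nu\nu^T\,dS .
\end{equation}
The reason for this choice is that, if the theorem is true, \eqref{measure} is the Hessian of the function $\frac12(\jbk{x,Ax}-2\jbk{b,x}-c_0)\chi_D$. By \eqref{neutral}, $\xi$ is an eigenvector of $M(\xi)$ with eigenvalue $\tr M(\xi)$, and hence $|M|^2\ge|\tr M|^2$. Integration against a Gaussian shows that equality holds everywhere, and equality gives \eqref{goal}. The only tools are integration by parts, the Fourier transform of the Gaussian, injectivity of the Fourier transform, and the convergence theorems for integrals.

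The inequality $|M|^2\ge|\tr M|^2$ is not new. Written in terms of $(\tr M)\Id-M$, it is the quadratic inequality for divergence-free matrix fields on which the translation method of Tartar \cite{Tartar} and Lurie and Cherkaev \cite{LC} for conductivity bounds rests; see \cite{Milton, KM13}. Equality in a bound of this kind was used to characterize ellipsoids, for perfect bonding, in the solution of the P\'olya--Szeg\H{o} conjecture by Kang and Milton \cite{KM08}; see also Liu \cite{Liu}. Variational bounds for highly conducting interfaces are due to Lipton \cite{Lipton}. Our contribution is to apply the inequality to the singular measure \eqref{measure}, and to observe that the interaction of the surface part with itself has a favorable sign.

The rest of the paper is arranged as follows. Section~\ref{sec:basic} recalls two formulas of integration by parts and two properties of the Gaussian kernel. Section~\ref{sec:fourier} rewrites \eqref{neutral} in terms of $M$. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

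\section{Basic facts on surface integrals and the Gaussian kernel}\label{sec:basic}

Let $P:=\Id-\nu\nu^T$, so that $\nabla_S=P\nabla$. For a $C^1$ tangent field $X$ on $\p D$ and $\varphi\in C^1(\Rbb^d)$, the divergence theorem on $\p D$ reads
\begin{equation}\label{ibp1}
\int_{\p D}\varphi\operatorname{div}_SX\,dS=-\int_{\p D}\jbk{X,\nabla\varphi}dS .
\end{equation}
The operators $L_{jk}:=\nu_j\p_k-\nu_k\p_j$ are tangential, and $\sum_j\nu_jL_{jk}g$ is the $k$-th component of $\nabla_Sg$. For smooth $g$ we have $\int_{\p D}L_{jk}g\,dS=\int_D(\p_j\p_k-\p_k\p_j)g\,dx=0$. By approximation the surface integral vanishes for all $g\in C^1(\p D)$, and so
\begin{equation}\label{ibp2}
\int_{\p D}g\,L_{jk}\varphi\,dS=-\int_{\p D}\varphi\,L_{jk}g\,dS,\qquad g,\varphi\in C^1(\p D).
\end{equation}

For $t>0$, the Gaussian kernel is
\begin{equation}\label{gauss}
K_t(x):=\frac{e^{-|x|^2/4t}}{(4\pi t)^{d/2}}=\frac1{(2\pi)^d}\int_{\Rbb^d}e^{-t|\xi|^2}\ex\,d\xi .
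\end{equation}
Let $h_t(x):=\int_DK_t(x-y)\,dy$, which is the integral of $K_1$ over $(D-x)/\sqrt t$. As $t\to0$, this set converges to $\Rbb^d$ if $x\in D$, and to a half-space bounded by a hyperplane through the origin if $x\in\p D$. Therefore
\begin{equation}\label{half}
0\le h_t\le1,\qquad \lim_{t\to0}h_t=1\ \text{ in }D,\qquad \lim_{t\to0}h_t=\tfrac12\ \text{ on }\p D .
\end{equation}

\section{Neutrality relation in Fourier variables}\label{sec:fourier}

For $\xi\in\Rbb^d$, define the complex symmetric matrix
\begin{equation}\label{defM}
M(\xi):=\int_DA\,\ex\,dx-\int_{\p D}\alpha\,\nu\nu^T\ex\,dS .
\end{equation}

\begin{lemm}\label{lem:fourier}
If \eqref{neutral} holds, then
\begin{gather}
M(\xi)\,\xi=\big(\tr M(\xi)\big)\,\xi\quad\text{for all }\xi\in\Rbb^d,\label{eigen}\\
\int_{\p D}\alpha\jbk{Q\nu,\nu}dS=|D|\tr(QA).\label{balance}
\end{gather}
\end{lemm}

\begin{proof}
Multiply \eqref{neutral} by a smooth function $\varphi$ and integrate over $\p D$. Apply \eqref{ibp1} with $X=\alpha Pc$ on the left and the divergence theorem in $D$ on the right. Since $c$ is arbitrary, we get
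\begin{equation}\label{weak}
\int_{\p D}\alpha P\nabla\varphi\,dS=\int_DQ\nabla\varphi\,dx .
\end{equation}
By \eqref{defA},
\[
\big(\tr M(\xi)\big)\Id-M(\xi)=\int_DQ\,\ex\,dx-\int_{\p D}\alpha P\,\ex\,dS ,
\]
so \eqref{eigen} is \eqref{weak} with $\varphi=\ex$. Linear functions $\varphi$ give $\int_{\p D}\alpha P\,dS=|D|Q$. Multiplying by $A$ and taking the trace gives \eqref{balance}, because $\tr(PA)=\tr A-\jbk{A\nu,\nu}=\jbk{Q\nu,\nu}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first check that \eqref{goal} suffices. This is \cite[Lemma 4.1]{EFJKLS}, and we include a proof.

\begin{lemm}\label{lem:ellipsoid}
Suppose that $Ax-\alpha\nu=b$ on $\p D$ for a constant vector $b$, and that $\alpha>0$ (resp.\ $\alpha<0$). Then $A$ is positive-definite (resp.\ negative-definite) and \eqref{ellipsoid} holds for some $c_0$.
\end{lemm}

\begin{proof}
Changing the signs of $A$, $b$ and $\alpha$ if needed, we assume $\alpha>0$. The function $f(x):=\jbk{x,Ax}-2\jbk{b,x}$ satisfies $\nabla f=2\alpha\nu$ on the connected set $\p D$. Hence $f$ equals a constant $c_0$ on $\p D$, and its minimum over $\overline D$ is attained at a point $x_0\in D$ with $f(x_0)<c_0$. Since $\nabla f(x_0)=0$, we have $f(x_0+sv)=f(x_0)+s^2\jbk{v,Av}$. For each unit vector $v$, the ray $\{x_0+sv\;|\;s>0\}$ meets $\p D$, where $f=c_0$. Thus $\jbk{v,Av}>0$. It follows that the ray contains exactly one point of $\{f=c_0\}$, and this point lies on $\p D$.
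\end{proof}

Now assume the hypotheses of Theorem~\ref{main}. We prove \eqref{goal} in three steps.

\medskip

\noindent\textit{Step 1. A nonnegative function.}
Let $R(\xi):=|M(\xi)|^2-|\tr M(\xi)|^2$, where $|M|^2=\sum_{j,k}|M_{jk}|^2$. For $\xi\ne0$, complete $\xi/|\xi|$ to an orthonormal basis of $\Rbb^d$ by vectors $v_1,\dots,v_{d-1}$. By \eqref{eigen}, the image of $\xi/|\xi|$ under $M(\xi)$ has length $|\tr M(\xi)|$. Hence
\begin{equation}\label{squares}
R(\xi)=\sum_{j=1}^{d-1}|M(\xi)v_j|^2\ge0 .
\end{equation}

\medskip

\noindent\textit{Step 2. The function $R$ vanishes.}
We have $R=B(M,\overline M)$ for the symmetric bilinear form $B(X,Y):=\tr(XY)-\tr X\tr Y$. By \eqref{defA}, $B(A,Y)=-\tr(QY)$, so
\[
B(A,A)=-\tr(QA),\quad B(A,\nu\nu^T)=-\jbk{Q\nu,\nu},\quad B(\nu_x\nu_x^T,\nu_y\nu_y^T)=\jbk{\nu_x,\nu_y}^2-1 .
\]
Insert \eqref{defM} into $B(M,\overline M)$ and integrate against $e^{-t|\xi|^2}$. Fubini's theorem and \eqref{gauss} give
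\begin{equation}\label{key}
\begin{aligned}
\frac1{(2\pi)^d}\int_{\Rbb^d}R(\xi)\,e^{-t|\xi|^2}d\xi
={}&-\tr(QA)\int_Dh_t\,dx+2\int_{\p D}\alpha\jbk{Q\nu,\nu}h_t\,dS\\
&-\int_{\p D}\int_{\p D}\alpha(x)\alpha(y)\big(1-\jbk{\nu_x,\nu_y}^2\big)K_t(x-y)\,dS_x\,dS_y .
\end{aligned}
\end{equation}
The double integral is nonnegative, since $\alpha$ has one sign. By \eqref{half} and dominated convergence, the sum of the other two terms on the right tends, as $t\to0$, to
\[
-|D|\tr(QA)+\int_{\p D}\alpha\jbk{Q\nu,\nu}dS ,
\]
which is $0$ by \eqref{balance}. Fatou's lemma now gives $\int_{\Rbb^d}R\,d\xi\le0$. Since $R$ is continuous and nonnegative, $R\equiv0$. By \eqref{squares},
\begin{equation}\label{kernel}
M(\xi)v=0\quad\text{whenever }\xi\neq0\text{ and }\jbk{v,\xi}=0 .
\end{equation}

\medskip

\noindent\textit{Step 3. The map $F$ is constant.}
If $\jbk{v,\xi}=0$, the derivative of $Ax\,\ex$ in the direction $v$ is $Av\,\ex$. So the divergence theorem turns \eqref{defM} into
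\[
M(\xi)v=\int_{\p D}F\jbk{v,\nu}\ex\,dS .
\]
Take $v=\xi_ke_j-\xi_je_k$, where $e_1,\dots,e_d$ is the standard basis. Then $M(\xi)v=0$ for every $\xi$, by \eqref{kernel} if $\xi\ne0$ and trivially if $\xi=0$. Also $L_{jk}\ex=-i\jbk{v,\nu}\ex$. Since $F$ is of class $C^1$, \eqref{ibp2} yields
\[
\int_{\p D}(L_{jk}F)\,\ex\,dS=iM(\xi)v=0\qquad\text{for all }\xi\in\Rbb^d .
\]
A finite measure is determined by its Fourier transform, so the continuous functions $L_{jk}F$ vanish for all $j,k$. Thus each component of $F$ has zero surface gradient. As $\p D$ is connected, \eqref{goal} holds, and Lemma~\ref{lem:ellipsoid} finishes the proof of Theorem~\ref{main}. \qed

\begin{rema}
If $Q$ is a multiple of the identity and $\alpha$ is a nonzero constant, then \eqref{neutral} says that $\p D$ has constant mean curvature. So Theorem~\ref{main} contains Alexandrov's soap bubble theorem \cite{Alexandrov}, which was not used above. Wente's immersed tori \cite{Wente} show that \eqref{neutral} does not characterize ellipsoids among immersed surfaces of arbitrary genus. In place of the genus assumption, our proof uses the fact that the surface bounds a domain, notably through the value $\frac12$ in \eqref{half}.
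\end{rema}

\end{document}
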